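\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[The Pearcey limit without steepest descent]
{Gaussian random matrices with external source: the Pearcey limit without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Pearcey kernel is the double scaling limit
of the correlation kernel of the ensemble
\[ \frac{1}{Z_n} e^{-n \Tr(\frac12 M^2 - AM)} dM, \]
when half of the eigenvalues of $A$ equal $a$, half equal $-a$, and $a \to 1$
at the critical rate. The earlier proofs apply a steepest descent method, either
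to a double integral or to a Riemann-Hilbert problem. Here no contour is deformed
and nothing is estimated off the real line. We write the kernel for finite $n$
exactly in Pearcey form, in terms of two functions. The first converges by dominated
convergence. The second solves a linear initial value problem with explicit
data, and its convergence comes down to Stirling's formula.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The random matrix model}
Let $n = 2m$ and $a > 0$, and let $A$ be the diagonal matrix with $m$ entries
$a$ and $m$ entries $-a$. This paper is about the probability measure
\begin{equation} \label{model}
    \frac{1}{Z_n} e^{-n \Tr(\frac12 M^2 - AM)} dM
\end{equation}
on Hermitian matrices of size $n$, which Br\'ezin and Hikami \cite{BH1,BH2}
used to study the closing of a gap in the spectrum. The limiting spectrum has
a gap around the origin precisely when $a > 1$. For $a \neq 1$ the local
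statistics are given by the sine and Airy kernels \cite{ABK,BK2}. Our
subject is the transition at $a=1$.

\subsection{Correlation kernel}
We recall the definition of the kernel from \cite[Section 3]{BK1}.
There are a basis $P_0, \ldots, P_{n-1}$ of the polynomials of degree less
than $n$, and a basis $Q_0, \ldots, Q_{n-1}$ of the span of the functions
$x^j e^{\pm nax}$, $0 \leq j < m$, such that
\begin{equation} \label{biorth}
    \int_{\R} P_j(x) Q_k(x) e^{-\frac12 n x^2} dx = \delta_{jk}.
\end{equation}
The correlation kernel is
\begin{equation} \label{defK}
    K_n(x,y;a) = e^{-\frac14 n (x^2+y^2)} \sum_{k=0}^{n-1} P_k(x) Q_k(y),
\end{equation}
and the $k$-point correlation function of the eigenvalues is
$\det (K_n(x_i,x_j;a))_{i,j=1}^k$; see also \cite{ZJ}. By \cite[Section 5]{BK1},
this is the same function as the one written in Riemann-Hilbert form
in \cite[(2.3)]{BK4}. We will work directly from (\ref{biorth}) and (\ref{defK}).

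\subsection{Double scaling limit}
For $b \in \R$ consider the Pearcey integrals
\begin{equation} \label{defpq}
    p(x) = \frac{1}{2\pi} \int_{\R} e^{-\frac14 s^4 - \frac b2 s^2 + isx} ds,
    \qquad
    q(y) = \frac{1}{2\pi} \int_{\Sigma} e^{\frac14 t^4 + \frac b2 t^2 + ity} dt.
\end{equation}
Here $\Sigma$ has two halves, each made of two rays. The upper half runs from
$e^{\pi i/4} \infty$ through $0$ to $e^{3\pi i/4} \infty$, and the lower half
runs from $e^{-3\pi i/4} \infty$ through $0$ to $e^{-\pi i/4} \infty$.
The Pearcey kernel is
\begin{equation} \label{Kcusp}
    K^{cusp}(x,y;b) = \frac{p(x) q''(y) - p'(x) q'(y) + p''(x) q(y) - b p(x) q(y)}{x-y},
\end{equation}
extended to $x=y$ by continuity.

The following limit was found by Br\'ezin and Hikami \cite{BH1,BH2}. It was
proved by Tracy and Widom \cite{TW}, and by Bleher and Kuijlaars
\cite[Theorem 1.1]{BK4}, whose normalization we follow.

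\begin{theo} \label{main}
For every $b \in \R$,
\begin{equation} \label{limit}
    \lim_{n \to \infty} \frac{1}{n^{3/4}}
    K_n\left(\frac{x}{n^{3/4}}, \frac{y}{n^{3/4}}; 1 + \frac{b}{2\sqrt n}\right)
    = K^{cusp}(x,y;b),
\end{equation}
uniformly for $(x,y)$ in compact subsets of $\R^2$.
\end{theo}

Since the convergence is uniform, it carries over to gap probabilities, as
in \cite[Corollary 1.2]{BK4}.

\begin{cor} \label{gap}
Let $a = 1 + b/(2\sqrt n)$ and $c<d$. The probability that
$[c n^{-3/4}, d n^{-3/4}]$ is free of eigenvalues tends to
$\det(I - K^{cusp})_{L^2(c,d)}$ as $n \to \infty$.
\end{cor}

\subsection{Earlier proofs}
The proof in \cite{BK4} is a Deift/Zhou analysis of a $3 \times 3$
Riemann-Hilbert problem, with a modified Riemann surface and a local
parametrix on a shrinking disk.

The simplest earlier proof that we know is that of Tracy and Widom
\cite[Sections II and III]{TW}. It starts from a double integral for $K_n$,
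taken over a line and a closed contour. The closed contour is opened into four
infinite rays that meet the line. The rays are then rotated and cut into a near
part and a far part, which are estimated separately. The singularity where the
contours meet is handled with $L^p$ bounds, and commutator identities bring the
limit into the form (\ref{Kcusp}). The extensions to other sources in
\cite{AOvM,CP,NV} also rest on the construction of descent contours.

\subsection{An initial value problem in place of steepest descent}
We leave the closed contour where it is. In Section 2 we choose the scale
so that the kernel for finite $n$ is given by (\ref{Kcusp}), with two functions
$p_n$, $q_n$ in place of $p$, $q$, and with explicit corrections to the coefficients.
The function $p_n$ is the Fourier transform of a positive function, and one
elementary inequality gives its limit. The function $q_n$ is the integral
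over the closed contour. The point of our proof, in Section 3, is that this
integral does not have to be estimated. It is an odd solution of a third order
linear differential equation, so it is determined by the single number $q_n'(0)$,
and this number is a residue with a closed form:
\[ q_n'(0) = a \sqrt{n} \; e^{-ma^2} \frac{(ma^2)^m}{m!}. \]
Thus Stirling's formula replaces all the asymptotic analysis in the complex plane.
The proof is completed in Section 4.

Several ingredients have appeared before, although we prove all of them here.
The double integral in Lemma \ref{double} is due to Br\'ezin and Hikami
\cite{BH0}; see also Johansson \cite{Joh}. Proposition \ref{exact} is a form of
the Christoffel-Darboux formula of \cite{BK1}. The integration by parts that
proves it was used for finite $n$ in \cite[Section 2.3]{BK3} and for the limiting
kernel in \cite[Section IV]{TW}. Third order equations for multiple Hermite
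polynomials of both types are given in \cite{FVZ}, and Van Assche \cite{VA}
remarks that the Pearcey equation is a limiting case. The closest precedent for
our treatment of $q_n$ is \cite[Appendix C]{BH1}. There, as a check on the saddle
point calculation for $a=1$, the first few Taylor coefficients of a similar contour
integral are computed by residues and compared with those of the Pearcey integral.
What we add is the reduction of the theorem to one such coefficient, which turns
that check into a proof for every $b$.

The argument uses the Gaussian potential and the symmetry of the source. It does
not address the multi-time kernel of \cite{TW}, or the general potentials
that motivate the method of \cite{BK4}.

\section{The kernel for finite $n$}

\subsection{Change of scale}
In this section $n = 2m$ and $a > 0$ are arbitrary. Put
\begin{equation} \label{param}
    \la = a^{1/2} n^{3/4}, \qquad \ep = \frac{1}{a \sqrt n}, \qquad
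    \beta = \frac{1}{\ep} - n \ep = \sqrt n \left(a - \frac1a\right),
\end{equation}
so that $n/\la^2 = \ep$ and $na/\la = \ep^{-1/2}$. The functions
\[ \phi_k(x) = \la^{-1} e^{-\ep x^2/2} P_k(x/\la), \qquad \psi_k(y) = Q_k(y/\la) \]
satisfy $\int_{\R} \phi_j \psi_k \, dx = \delta_{jk}$ by (\ref{biorth}), and the
$\psi_k$ are a basis of
\[ W = \operatorname{span} \{ y^j e^{\pm y/\sqrt{\ep}} \mid 0 \leq j < m \}. \]
By (\ref{defK}),
\begin{equation} \label{defL}
    L_n(x,y) := \sum_{k=0}^{n-1} \phi_k(x) \psi_k(y)
    = \frac{1}{\la} e^{-\ep (x^2-y^2)/4} K_n\left(\frac{x}{\la}, \frac{y}{\la}; a\right).
\end{equation}
The scale is chosen so that the logarithmic derivative of
\begin{equation} \label{defw}
    w(s) = (1+\ep s^2)^m e^{-s^2/(2\ep)}
\end{equation}
takes the simple form
\begin{equation} \label{defh}
    h(s) := -\frac{w'(s)}{w(s)} = \frac{s}{\ep} - \frac{n \ep s}{1+\ep s^2}
    = \frac{s^3 + \beta s}{1+\ep s^2}.
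\end{equation}
Let $\gamma$ consist of the two counterclockwise circles of radius
$\frac12 \ep^{-1/2}$ centered at the zeros $\pm i \ep^{-1/2}$ of $w$. Since $\gamma$
is compact and does not meet $\R$, the integrands in this section are smooth and
have Gaussian decay in the real variables of integration. We may therefore
exchange integrals and differentiate under the integral sign.

\subsection{Integral representation}

\begin{lem} \label{double}
For $x, y \in \R$,
\begin{equation} \label{Lint}
    L_n(x,y) = \frac{1}{4\pi^2 i} \int_{\R} \oint_{\gamma}
    \frac{w(s)}{w(t)} \, \frac{e^{isx - ity}}{s-t} \, dt \, ds.
\end{equation}
\end{lem}

\begin{proof}
Call the right-hand side $J(x,y)$. The $t$-integral is a sum of residues at the
poles $\pm i \ep^{-1/2}$ of order $m$, so $J(x,\cdot) \in W$. By biorthogonality
it is then enough to show that $\int_{\R} J(x,y) \phi_k(y) dy = \phi_k(x)$ for each $k$.

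The Fourier transform $\widehat\phi_k(t) = \int_{\R} \phi_k(y) e^{-ity} dy$ is
$e^{-t^2/(2\ep)}$ times a polynomial of degree less than $n$. Hence
$r = \widehat\phi_k / w$ is a rational function that vanishes at infinity and
has all its poles inside $\gamma$. Cauchy's formula for the exterior of $\gamma$ gives
$\frac{1}{2\pi i} \oint_{\gamma} \frac{r(t)}{s-t} dt = r(s)$ for real $s$. Therefore,
by Fourier inversion,
\[ \int_{\R} J(x,y) \phi_k(y) dy = \frac{1}{2\pi} \int_{\R} w(s) r(s) e^{isx} ds
    = \phi_k(x). \qedhere \]
\end{proof}

\subsection{Pearcey form of the kernel}
Define
\begin{equation} \label{defpnqn}
    p_n(x) = \frac{1}{2\pi} \int_{\R} \frac{w(s) e^{isx}}{1+\ep s^2} \, ds,
    \qquad
    q_n(y) = \frac{1}{2\pi} \oint_{\gamma} \frac{e^{-ity}}{(1+\ep t^2) w(t)} \, dt.
\end{equation}

\begin{prop} \label{exact}
For $x,y \in \R$,
\begin{equation} \label{CD}
\begin{aligned}
    (x-y) L_n(x,y) = {} & p_n(x) q_n''(y) - (1-\ep\beta) p_n'(x) q_n'(y) + p_n''(x) q_n(y) \\
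    & - \beta p_n(x) q_n(y) - \ep p_n''(x) q_n''(y).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The operator $\partial_s + \partial_t$ annihilates $1/(s-t)$, so it multiplies
the integrand of (\ref{Lint}) by $i(x-y) - h(s) + h(t)$. The integral of these
derivatives over $\R \times \gamma$ is zero. Thus
\[ (x-y) L_n(x,y) = -\frac{1}{4\pi^2} \int_{\R} \oint_{\gamma}
    \frac{h(s)-h(t)}{s-t} \, \frac{w(s)}{w(t)} \, e^{isx-ity} \, dt \, ds. \]
By (\ref{defh}),
\[ \frac{h(s)-h(t)}{s-t}
    = \frac{t^2 + (1-\ep\beta) st + s^2 + \beta + \ep s^2 t^2}{(1+\ep s^2)(1+\ep t^2)}. \]
In (\ref{defpnqn}) an extra factor $s$ acts as $-i \, d/dx$ and an extra factor
$t$ acts as $i \, d/dy$. So the five terms of the numerator give the five terms
of (\ref{CD}), in the same order.
\end{proof}

\section{Limits of $p_n$ and $q_n$}

From now on $b$ is fixed, $a = 1 + b/(2\sqrt n)$, and $n \to \infty$. By (\ref{param})
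we have $\ep \to 0$ and $\beta \to b$.

\subsection{The function $p_n$}

\begin{lem} \label{limp}
For every $j \geq 0$ we have $p_n^{(j)} \to p^{(j)}$ uniformly on $\R$.
\end{lem}

\begin{proof}
By (\ref{defh}), $h(s) \to s^3 + bs$ uniformly on bounded intervals. Hence so does
\[ w(s) = \exp\left(-\int_0^s h(u) du\right) \to e^{-\frac14 s^4 - \frac b2 s^2}. \]
For large $n$ we have $\ep \leq \frac12$ and $|\beta| \leq |b|+1$, and then
$s^2 + \beta \geq 1 + \ep s^2$ whenever $s^2 \geq 2|b|+4$. This means that
$h(s) \geq s$ for $s \geq \sqrt{2|b|+4}$. As $w$ is even, it follows that
$0 < w(s) \leq C e^{-s^2/2}$ on $\R$, with $C$ independent of $n$. By dominated
convergence, $s^j w(s)/(1+\ep s^2)$ tends to $s^j e^{-\frac14 s^4 - \frac b2 s^2}$
in $L^1(\R)$, which proves the lemma.
\end{proof}

\subsection{The function $q_n$}

\begin{lem} \label{ivp}
The functions $q_n$ and $q$ solve the initial value problems
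\begin{align}
    \label{ivpn}
    q_n''' &= \ep y q_n'' + \beta q_n' - y q_n, &
    q_n(0) &= q_n''(0) = 0, &
    q_n'(0) &= \frac{e^{-ma^2} (ma^2)^m}{\ep \, m!}, \\
    \label{ivpq}
    q''' &= b q' - y q, &
    q(0) &= q''(0) = 0, &
    q'(0) &= \frac{e^{-b^2/4}}{\sqrt{\pi}}.
\end{align}
\end{lem}

\begin{proof}
By (\ref{defh}) and (\ref{defpnqn}),
\[ \begin{aligned}
    0 = \frac{1}{2\pi} \oint_{\gamma} \frac{d}{dt} \left( \frac{e^{-ity}}{w(t)} \right) dt
    & = \frac{1}{2\pi} \oint_{\gamma}
    \frac{t^3 + \beta t - iy(1+\ep t^2)}{(1+\ep t^2) w(t)} \, e^{-ity} \, dt \\
    & = -i \left( q_n''' - \beta q_n' + y q_n - \ep y q_n'' \right).
\end{aligned} \]
In the same way, integrating the $t$-derivative of $e^{\frac14 t^4 + \frac b2 t^2 + ity}$
over $\Sigma$ gives the equation for $q$.

The substitution $t \mapsto -t$ maps each of the oriented contours $\gamma$ and
$\Sigma$ to itself and changes the sign of $dt$. So $q_n$ and $q$ are odd, and they
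vanish at $0$ together with their second derivatives.

To find $q_n'(0)$ we use $u = 1+\ep t^2$ as a local coordinate at each of the two
poles. Then $t \, dt = du/(2\ep)$ and $t^2/(2\ep) = ma^2 (u-1)$, since
$1/(2\ep^2) = ma^2$. The two residues are equal, and
\[ q_n'(0) = \frac{1}{2\pi i} \oint_{\gamma} \frac{t \, e^{t^2/(2\ep)}}{(1+\ep t^2)^{m+1}} \, dt
    = \frac{1}{\ep} \Res_{u=0} \frac{e^{ma^2(u-1)}}{u^{m+1}}
    = \frac{e^{-ma^2} (ma^2)^m}{\ep \, m!}. \]
On each half of $\Sigma$ we have $t^2 = -iv$, where $v$ increases from $-\infty$
to $\infty$, and $it \, dt = \frac12 dv$. Adding the two halves we get
\[ q'(0) = \frac{1}{2\pi} \int_{\R} e^{-\frac14 v^2 - \frac{i}{2} b v} dv
    = \frac{e^{-b^2/4}}{\sqrt{\pi}}. \qedhere \]
\end{proof}

\begin{lem} \label{limq}
For $j = 0,1,2$ we have $q_n^{(j)} \to q^{(j)}$ uniformly on bounded intervals.
\end{lem}

\begin{proof}
We have $1/\ep = a\sqrt{2m}$ and $a^2 - 1 = b n^{-1/2} + O(n^{-1})$, so that
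$m(a^2 - 1 - \log a^2) \to b^2/4$. By Stirling's formula,
\[ q_n'(0) = (1+o(1)) \, \frac{a}{\sqrt{\pi}} \, e^{-m(a^2 - 1 - \log a^2)}
    \to \frac{e^{-b^2/4}}{\sqrt{\pi}} = q'(0). \]
So the initial data of (\ref{ivpn}) tend to those of (\ref{ivpq}). The
coefficients converge as well, uniformly on bounded intervals, and the coefficient
of the third derivative is $1$ in both equations. The lemma follows from the
continuous dependence of the solution of a linear differential equation on its
coefficients and initial data.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $N_n(x,y)$ be the right-hand side of (\ref{CD}) and let $N(x,y)$ be the
numerator in (\ref{Kcusp}). Since $\ep \to 0$ and $\beta \to b$, Lemmas \ref{limp}
and \ref{limq} show that $N_n \to N$ and $\partial_x N_n \to \partial_x N$,
uniformly on compact subsets of $\R^2$. By (\ref{CD}) we have $N_n(y,y) = 0$, and so
$N(y,y) = 0$ too. Therefore
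\[ \begin{aligned}
    L_n(x,y) & = \int_0^1 (\partial_x N_n)(y + \tau(x-y), y) \, d\tau \\
    & \to \int_0^1 (\partial_x N)(y + \tau(x-y), y) \, d\tau = K^{cusp}(x,y;b)
\end{aligned} \]
uniformly on compact sets, the diagonal included, and the limit is continuous.
Finally, (\ref{param}) and (\ref{defL}) give
\[ \frac{1}{n^{3/4}} K_n\left(\frac{x}{n^{3/4}}, \frac{y}{n^{3/4}}; a\right)
    = \sqrt a \, e^{(x^2-y^2)/(4\sqrt n)} \, L_n(\sqrt a \, x, \sqrt a \, y). \]
As $a \to 1$, this proves (\ref{limit}). \qed

\begin{proof}[Proof of Corollary \ref{gap}]
Let $\widetilde K_n$ be the rescaled kernel in (\ref{limit}). By inclusion-exclusion
the probability in question is
\[ \sum_{k \geq 0} \frac{(-1)^k}{k!} \int_{[c,d]^k}
    \det \big(\widetilde K_n(x_i,x_j)\big)_{i,j=1}^k \, dx_1 \cdots dx_k. \]
By Theorem \ref{main} each term tends to the corresponding term of the Fredholm
series of $K^{cusp}$, and $|\widetilde K_n| \leq C$ on $[c,d]^2$ with $C$
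independent of $n$. Hadamard's inequality bounds the $k$th term by
$k^{k/2} C^k (d-c)^k / k!$, which is summable. So we may pass to the limit
term by term.
\end{proof}

\end{document}
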